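# Fluctuations of the entropy production for asymmetric diffusion with pair reactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study particles on a ring that hop with rates $p$ and $q$ under exclusion, and are created and annihilated in pairs with rates $c$ and $a$. No relation among the rates is assumed and no closure approximation is made. In the stationary state, the entropy produced along each trajectory is the integrated current times $\ln(p/q)$. We determine its variance up to constant factors, for all rates and all times. For slow reactions with $a=c$, the variance per site and unit time diverges as $a^{-1/3}$, the Kardar–Parisi–Zhang exponent. For $a\neq c$ we obtain the leading divergence exactly and show that the correction has the same exponent $-1/3$. The proof compares the process with the conservative exclusion process by means of a second-class particle.

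## 1. Introduction

A stationary state out of equilibrium produces entropy, and the amount produced in a finite time is a random quantity. For a Markov process with rates $w$ and stationary distribution $P$, it is given by [1, 2]

$$
\Sigma_t=\ln\frac{P(\eta(0))}{P(\eta(t))}+\sum_{\text{jumps }\eta\to\eta'}\ln\frac{w(\eta\to\eta')}{w(\eta'\to\eta)} . \tag{1}
$$

Its average is $\Pi t$, where $\Pi$ is the entropy production rate of Schnakenberg [3]. At long times its variance is at least $2\Pi t$, by the thermodynamic uncertainty relation [4]. How far an interacting system lies above this bound depends on its time correlations.

Hase, Tomé and de Oliveira [5] calculated $\Pi$ for asymmetric exclusion with pair creation and annihilation, and found it to be the product of a current and a force. Their result is exact on the line $a+c=p+q$, where the model is solvable [6, 7]. Elsewhere they used the pair approximation. The stationary distribution is in fact known for all rates, because the particles are the domain walls of an irreversible kinetic Ising chain [8, 9]. The time correlations are the difficult part, since their equations do not close off the solvable line [9].

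Without reactions, the diffusivity grows as $t^{1/3}$. This Kardar–Parisi–Zhang (KPZ) law was predicted in [10] and proved in [11, 12], and conservative exclusion processes can be compared with one another by resolvent methods [13, 14]. Related work concerns the uncertainty relation for the KPZ equation [15] and the effect of a weak non-conserving noise on a harmonic chain [16]. One expects reactions to stop the $t^{1/3}$ growth at their own time scale. The proofs of [11, 12] do not show this, because pair reactions destroy both the conservation law and the monotone coupling on which those proofs rest.

Here we determine the variance for arbitrary positive rates with $p\ne q$. Let

$$
\kappa=p+q,\quad b=p-q,\quad g=\sqrt{ac},\quad X=\ln\frac pq,
$$

$$
\rho=\frac{\sqrt c}{\sqrt a+\sqrt c},\quad \chi=\rho(1-\rho),\quad m=2\rho-1 .
$$

On a ring of $L$ sites, define $\sigma^2(t)=\lim_{L\to\infty}L^{-1}\operatorname{Var}\Sigma_t$ and $\tau=\min(t,1/g)$. We write $y\asymp z$ when $y/z$ lies between two positive constants. We prove that, for all rates and all $t>0$,

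$$
\sigma^2(t)\asymp
\begin{cases}
X^2t\,\big(\kappa+|b|^{4/3}\tau^{1/3}\big), & a=c,\\[2pt]
X^2t\,\big(\kappa+b^2\tau\big), & a\ne c.
\end{cases} \tag{2}
$$

The constants are absolute in the first line and depend only on $c/a$ in the second. We also prove that $\Delta=\lim_{t\to\infty}\sigma^2(t)/t$ exists and equals

$$
\Delta=X^2\left[\chi\kappa+\frac{\chi m^2b^2}{2g}+\frac{(a+c)^2}{2ac}\,b^2\,\Theta\right], \tag{3}
$$

where $\Theta$ is the integrated autocorrelation defined in section 4.4, and that

$$
\Theta\asymp g^{-1/3}\qquad\text{as } g\to0 \text{ with } p,\ q,\ c/a \text{ fixed}. \tag{4}
$$

To our knowledge, (2) and (4) are the first sharp estimates of these fluctuations off the solvable line. The new steps are a bound on the sensitivity of the conservative process to its initial configuration, in section 3.2, and the comparison inequality that follows from it, in section 4.2.

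## 2. Formulation of the problem

### 2.1. Stationary solution

Each of the $L\ge3$ sites carries an occupation variable $\eta_n\in\{0,1\}$. The transitions on each bond are

$$
10\xrightarrow{\,p\,}01,\qquad 01\xrightarrow{\,q\,}10,\qquad 00\xrightarrow{\,c\,}11,\qquad 11\xrightarrow{\,a\,}00 .
$$

Let $\mathcal L$ be the generator, $N$ the number of particles, and $N_{ij}$ the number of bonds in state $ij$. On a ring, $N_{10}=N_{01}$.

Let $P$ be the product distribution of density $\rho$. Hopping preserves $P$, because $P$ depends only on $N$ and the total hopping rates into and out of a configuration are both $\kappa N_{10}$. The reactions obey detailed balance, because

$$
a\rho^2=c(1-\rho)^2=g\chi . \tag{5}
$$

Thus $P$ is stationary for all rates. We always start the process from $P$.

We write $\langle f,f'\rangle$ and $\|f\|$ for the scalar product and norm with weight $P$, and $\mathrm E$ for expectation. Let $f^n_{ij}$ be the function $f$ with $(\eta_n,\eta_{n+1})$ set equal to $(i,j)$. By (5),

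$$
\langle f,-\mathcal Lf\rangle=\kappa\,\mathcal E_h(f)+g\,\mathcal E_r(f), \tag{6}
$$

where the hopping and reaction forms are

$$
\mathcal E_h(f)=\frac\chi2\sum_n\mathrm E\,(f^n_{10}-f^n_{01})^2,\qquad
\mathcal E_r(f)=\chi\sum_n\mathrm E\,(f^n_{11}-f^n_{00})^2 .
$$

The same symbols with two arguments denote the associated bilinear forms.

### 2.2. Production of entropy

Let $J_t$ be the number of hops to the right minus the number to the left, summed over the ring up to time $t$. A hop contributes $\pm X$ to (1). A reaction contributes nothing, by (5). Therefore

$$
\Sigma_t=XJ_t,\qquad \Pi=L\chi bX . \tag{7}
$$

The bilinear form of [5] thus holds for all rates, and on every trajectory.

To study the variance, fix a real number $v$ and consider

$$
J_t-v\int_0^tN\,ds,\qquad W=b\,(N_{10}-L\chi)-v\,(N-L\rho).
$$

We shall need $v=0$ and $v=-bm$.

The mean rate of increase of $J_t$ out of a configuration is $pN_{10}-qN_{01}$. The corresponding rate for hops into a configuration, divided by its probability, is $pN_{01}-qN_{10}$. Both equal $bN_{10}$. In the second moment, pairs of distinct times therefore give the autocorrelation of $W$, and coincident hops give their mean number $L\chi\kappa t$. This yields the Green–Kubo formula

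$$
U(t):=\lim_{L\to\infty}\frac1L\operatorname{Var}\Big(J_t-v\int_0^tN\,ds\Big)=\chi\kappa t+2\int_0^t(t-s)\,C(s)\,ds, \tag{8}
$$

with $C(s)=\lim_L L^{-1}\langle W,e^{s\mathcal L}W\rangle$. The limits exist because the probability that one site influences another at distance $n$ within a fixed time is bounded by a Poisson tail in $n$. For $v=0$ we have $\sigma^2(t)=X^2U(t)$.

For $\mu>0$, the Laplace transform of (8) is

$$
D(\mu):=\mu^2\int_0^\infty e^{-\mu t}U(t)\,dt=\chi\kappa+2G(\mu), \tag{9}
$$

$$
G(\mu)=\lim_{L\to\infty}\frac1L\langle W,(\mu-\mathcal L)^{-1}W\rangle .
$$

If $F=(\mu-\mathcal L)^{-1}W$, equation (6) gives

$$
\langle W,F\rangle=\mu\|F\|^2+\kappa\,\mathcal E_h(F)+g\,\mathcal E_r(F). \tag{10}
$$

In particular $G\ge0$. Equations (8)–(10), and the next subsection, also apply to the process without reactions, at any density.

### 2.3. From the Laplace transform to finite times

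The upper bound is standard [14, 17]. Take $\mu=1/t$ and write

$$
\int_0^tW\,ds=\mu\int_0^tF\,ds+F(\eta(0))-F(\eta(t))+M_t ,
$$

where $M_t$ is a martingale of variance $2t\langle F,-\mathcal LF\rangle$. The root mean square of the left side is at most $3\|F\|+(2t\langle F,-\mathcal LF\rangle)^{1/2}$. By the Schwarz inequality and (10), its square is at most $11t\langle W,F\rangle$. Hence

$$
U(t)\le6t\,D(1/t). \tag{11}
$$

Suppose now that $k_1h(t)\le D(1/t)\le k_2h(t)$ for all $t>0$, with $h$ non-decreasing. The function $\sqrt U$ is subadditive, since it comes from a process with stationary increments. Splitting $[0,s]$ into intervals of length $t$ and a remainder, and using (11) for the remainder, we get

$$
U(s)\le2(s/t)^2U(t)+12k_2\,t\,h(t).
$$

Insert this in (9) with $\mu=1/(Mt)$, where $M=24k_2/k_1$. The result is

$$
k_1h(t)\le D\Big(\frac1{Mt}\Big)\le\frac{4M\,U(t)}t+\frac{k_1}2h(t),
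$$

so that $U(t)\ge k_1t\,h(t)/(8M)$. We have shown that, for non-decreasing $h$,

$$
D(1/t)\asymp h(t)\ \text{ for all } t\quad\Longrightarrow\quad U(t)\asymp t\,h(t)\ \text{ for all } t. \tag{12}
$$

## 3. Conservative system

### 3.1. Second-class particle

Our reference system is the exclusion process without reactions, at density $\rho$, with hopping rates

$$
p_0=p+\kappa,\qquad q_0=q+\kappa .
$$

It has the same drift $b$, and $p_0+q_0=3\kappa$. The shift places $p_0/q_0$ between $1/2$ and $2$, the range covered by [12]. Quantities belonging to this system carry a subscript $0$. Thus $D_0=3\chi\kappa+2G_0$.

Run two copies with the same clocks, from configurations that differ only at one site. They differ at exactly one site at all later times. This discrepancy is the second-class particle, and we call its total displacement $Q_t$. Each of its steps is a hop performed in only one copy. Checking the two cases gives

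$$
J_t(\text{copy with the extra particle})-J_t(\text{copy without it})=Q_t . \tag{13}
$$

Averaging (13) gives $\operatorname{Cov}(J_t,N)=L\chi\,\mathrm EQ_t$. Since $N$ is conserved and $\operatorname{Cov}(N_{10},N)=-L\chi m$, we find $\mathrm EQ_t=-bmt$.

We recall how $Q_t$ determines the variance of the current (see [14]). On the infinite line,

$$
S(n):=\operatorname{Cov}(\eta_n(t),\eta_0(0))=\chi\operatorname{Prob}(Q_t=n).
$$

Let $K(n)$ be the covariance of the integrated currents across two bonds at distance $n$. Conservation of particles gives

$$
2K(n)-K(n+1)-K(n-1)=2\chi\delta_{n0}-S(n)-S(-n).
$$

Multiplying by $n^2$ and summing, we obtain $\lim_LL^{-1}\operatorname{Var}J_t=\sum_nK(n)=\chi\,\mathrm EQ_t^2$. Together with $\operatorname{Var}N=L\chi$ and the covariance above, this gives

$$
U_0(t)=\chi\,\mathrm E(Q_t-vt)^2,\qquad D_0(\lambda)=\chi\lambda\,\mathrm E(Q_T-vT)^2, \tag{14}
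$$

where $T$ is an independent exponential time of rate $\lambda$.

### 3.2. Sensitivity to the initial configuration

Let $f=(\lambda-\mathcal L_0)^{-1}W$. Although $f$ is defined without reactions, we need to know how much a reaction can change it.

Write $\nabla_nf=f|_{\eta_n=1}-f|_{\eta_n=0}$. Start the second-class particle at $n$, with the other sites in the configuration $\eta$. The drift of $J_t$ is $bN_{10}$, so (13) implies

$$
\nabla_n\,e^{t\mathcal L_0}W=\frac d{dt}\,\mathrm E[\,Q_t-vt\mid\eta\,].
$$

Multiplying by $e^{-\lambda t}$ and integrating by parts gives $\nabla_nf=\mathrm E[Q_T-vT\mid\eta]$. By Jensen's inequality,

$$
\mathrm E(\nabla_nf)^2\le\mathrm E(Q_T-vT)^2 . \tag{15}
$$

Next, split $f^n_{11}-f^n_{00}$ into two single-site changes, passing through $10$, and apply

$$
\chi(x+y)^2\le\rho x^2+(1-\rho)y^2 .
$$

Here $x$ is the change made while the other site is occupied, and $y$ is the change made while it is empty. Do the same through $01$ and average the two bounds. This gives

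$$
\chi\,\mathrm E(f^n_{11}-f^n_{00})^2\le\tfrac12\big[\mathrm E(\nabla_nf)^2+\mathrm E(\nabla_{n+1}f)^2\big].
$$

We sum over $n$ and use (14) and (15):

$$
\limsup_{L\to\infty}\frac1L\,\mathcal E_r(f)\le\frac{D_0(\lambda)}{\chi\lambda}. \tag{16}
$$

The adjoint $\mathcal L_0^*$ is the mirror image of $\mathcal L_0$, while $W$ and $\mathcal E_r$ are invariant under reflection. Hence (16) also holds for $f^*=(\lambda-\mathcal L_0^*)^{-1}W$.

### 3.3. Growth of the variance

We use two published theorems on the nearest-neighbour exclusion process on the infinite line.

**(a)** Balázs and Seppäläinen [11]. For fixed unequal hopping rates and fixed $0<\rho<1$, one has $\operatorname{Var}Q_t\asymp t^{4/3}$ for large $t$.

**(b)** Balázs, Quastel and Seppäläinen [12, Theorem 2.3 of the arXiv version, second moment, in lattice units]. At density $1/2$ with hopping rates $1/2$ and $1/2+\varepsilon^{1/2}$, where $0<\varepsilon<1/4$, one has $\mathrm EQ_t^2\asymp\varepsilon^{2/3}t^{4/3}$ for $t\ge c_0\varepsilon^{-2}$. All constants, including $c_0$, are absolute.

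Consider first $\rho=1/2$ and $v=0$. Rescale time by $2\min(p_0,q_0)$, which lies between $2\kappa$ and $3\kappa$. Statement (b) becomes

$$
\mathrm EQ_t^2\asymp(|b|t)^{4/3}\qquad\text{for } t\ge t_0:=27c_0\,\kappa^3/b^4 .
$$

For shorter times we use the symmetric part $\mathcal S_0$ of $\mathcal L_0$. By (10) and the Schwarz inequality,

$$
\langle W,f\rangle\le\langle W,(\lambda-\mathcal S_0)^{-1}W\rangle .
$$

Let $\Psi_r=\sum_n(\eta_n-\rho)(\eta_{n+r}-\rho)$. In the present case $W=-b\Psi_1$. For $1\le r<L/2$ the $\Psi_r$ are orthogonal, with $\|\Psi_r\|^2=L\chi^2$. As $L\to\infty$, $\mathcal S_0$ acts on the index $r$ as a random walk with rate $3\kappa$ in each direction, reflected at $r=1$. The Green function of this walk at $r=1$ is $[\lambda/2+(\lambda^2/4+3\kappa\lambda)^{1/2}]^{-1}$. Hence

$$
G_0(\lambda)\le\frac{b^2\chi^2}{\sqrt{3\kappa\lambda}} .
$$

For $\lambda\ge1/t_0$ this is at most a constant times $\kappa$. By (11), $U_0(t)$ is then at most a constant times $\kappa t$ for $t\le t_0$. On the other hand $U_0(t)\ge3\chi\kappa t$ for all $t$, because the last term of (8) is a limit of variances.

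The expressions $\kappa t$ and $(|b|t)^{4/3}$ are comparable at $t=t_0$. The two regimes therefore combine into $U_0(t)\asymp\kappa t+(|b|t)^{4/3}$ for all $t$. Taking the Laplace transform,

$$
D_0(\lambda)\asymp\kappa+|b|^{4/3}\lambda^{-1/3}\qquad(\rho=\tfrac12,\ v=0), \tag{17}
$$

with absolute constants.

Now let $\rho\neq1/2$ and $v=0$. From (14) and $\mathrm EQ_t=-bmt$ we get $D_0\ge2\chi m^2b^2/\lambda$. We also have $D_0\ge3\chi\kappa$. In the other direction, $\|W\|^2=Lb^2\chi(1-3\chi)$ gives $G_0\le\chi b^2/\lambda$. Thus

$$
D_0(\lambda)\asymp\kappa+b^2/\lambda\qquad(\rho\ne\tfrac12,\ v=0), \tag{18}
$$

with constants depending only on $\rho$.

Finally, for $v=-bm$, statement (a) and equation (14) give

$$
D_0(\lambda)\asymp\lambda^{-1/3}\qquad(\lambda\to0;\ p,q,\rho\text{ fixed}). \tag{19}
$$

## 4. Reactive system

### 4.1. Relaxation rate

The dynamics conserves the parity of $N$, and is irreducible in each parity class. We claim that every $u$ orthogonal to $1$ and $(-1)^N$ satisfies

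$$
\langle u,-\mathcal Lu\rangle\ge\gamma\|u\|^2,\qquad\gamma=2\chi^2\min(\kappa,g). \tag{20}
$$

We prove this by path coupling [18] for an auxiliary reversible dynamics. At rate $1$, each bond resamples its two sites from $P$, conditioned on the parity of their sum. A pair $10$ or $01$ is then flipped with probability $1/2$. The pairs $11$ and $00$ are flipped with probabilities

$$
a'=\frac{(1-\rho)^2}{1-2\chi},\qquad c'=\frac{\rho^2}{1-2\chi},\qquad a'+c'=1 .
$$

The form (6) of this dynamics is $\mathcal E_h+\sqrt{a'c'}\,\mathcal E_r$, which is at most $\mathcal E_h+\mathcal E_r$.

Measure the distance between configurations of equal parity by the least number of bond flips joining them. Take two configurations that differ by flipping bond $n$.

- An update of bond $n$ can be coupled so that they coincide.
- At each of the bonds $n\pm1$, the two flip probabilities differ by $|a'-c'|/2$. The distance increases by at most one, with at most that probability.
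- All other updates can be made identical.

Lipschitz constants therefore decay at a rate of at least $1-|a'-c'|=2\min(a',c')\ge2\chi^2$. Applied to an eigenfunction, this bounds the spectral gap in each parity class from below. Hence $\mathcal E_h(u)+\mathcal E_r(u)\ge2\chi^2\|u\|^2$, and (20) follows from (6).

The function $W$ has mean zero, and $\langle W,(-1)^N\rangle=O(L|m|^{L-2})$. Its projection on the span of $1$ and $(-1)^N$ is therefore exponentially small in $L$. This span is annihilated by $\mathcal L$, by $\mathcal L_0$ and by their adjoints, and it does not contribute to $\mathcal E_h$ or $\mathcal E_r$. We may thus remove the projection from $W$ without changing any limit $L\to\infty$, and we do so from now on.

By (20), $|C(t)|\le C(0)e^{-\gamma t}$. Consequently $D(\mu)$ extends continuously to $\mu=0$, and $U(t)/t\to D(0)$.

### 4.2. Comparison with the conservative system

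Assume $g\le\kappa$. We show that, for every $v$ and every $\mu\ge0$,

$$
\frac{\chi^2}5\,D_0(\mu+g)\le D(\mu)\le\frac5{\chi^2}\,D_0(\mu+g). \tag{21}
$$

By continuity it suffices to take $\mu>0$. Put

$$
\lambda=\mu+g,\qquad F=(\mu-\mathcal L)^{-1}W,\qquad f^*=(\lambda-\mathcal L_0^*)^{-1}W .
$$

The two generators have the same antisymmetric part, and

$$
\langle u,(\mathcal L_0-\mathcal L)u'\rangle=g\,\mathcal E_r(u,u')-2\kappa\,\mathcal E_h(u,u').
$$

Take the scalar product of $f^*$ with $W=(\lambda-\mathcal L_0)F+(\mathcal L_0-\mathcal L-g)F$. This gives the exact identity

$$
\langle W,f^*\rangle-\langle W,F\rangle=g\,\mathcal E_r(f^*,F)-2\kappa\,\mathcal E_h(f^*,F)-g\langle f^*,F\rangle . \tag{22}
$$

After division by $L$, the left side tends to $G_0-G$. Here and below, $G_0$ and $D_0$ are evaluated at $\lambda$, and $G$ and $D$ at $\mu$.

We bound each term on the right by the Schwarz inequality. The following table gives upper bounds for the required factors, per site and in the limit $L\to\infty$.

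| Quantity | for $u=f^*$ | for $u=F$ |
|---|---|---|
| $g\,\mathcal E_r(u)$ | $D_0/\chi$ | $D/2$ |
| $\kappa\,\mathcal E_h(u)$ | $D_0/6$ | $D/2$ |
| $g\Vert u\Vert^2$ | $D_0/2$ | $D/(4\chi^2)$ |

The upper left entry is (16), since $g\le\lambda$. The lower right entry follows from (20), (10) and $g\le\kappa$. The other four follow from (10) and its analogue for $\mathcal L_0^*$, together with $G\le D/2$ and $G_0\le D_0/2$. Hence

$$
|G_0-G|\le\left(\frac1{\sqrt{2\chi}}+\frac1{\sqrt3}+\frac1{2\sqrt2\,\chi}\right)\sqrt{DD_0}.
$$

Now $D_0-D=2\chi\kappa+2(G_0-G)$ and $DD_0\ge3\chi^2\kappa^2$. Using $\chi\le1/4$, we find

$$
|D_0-D|\le\left(\frac4{\sqrt3}+\sqrt{\frac2\chi}+\frac1{\sqrt2\,\chi}\right)\sqrt{DD_0}\le\frac2\chi\sqrt{DD_0}.
$$

Squaring gives $D/D_0+D_0/D\le2+4/\chi^2\le5/\chi^2$, which proves (21).

### 4.3. Variance at finite times

Set $v=0$, and let $h(t)$ be the expression in parentheses in the relevant line of (2). It is non-decreasing in $t$.

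If $g\le\kappa$, apply (21) with $\mu=1/t$. Then $1/\lambda$ lies between $\tau/2$ and $\tau$, so (17) and (18) give $D(1/t)\asymp h(t)$.

If $g>\kappa$, then $\tau<1/\kappa$, and $|b|<\kappa$ gives $\kappa\le h(t)\le2\kappa$. Also $G\le C(0)/\gamma\le\kappa/(2\chi)$, so that $\chi\kappa\le D\le\chi\kappa+\kappa/\chi$. Again $D(1/t)\asymp h(t)$.

In both cases (12) gives $U(t)\asymp t\,h(t)$. Since $\sigma^2=X^2U$, this proves (2).

### 4.4. Long-time limit

Write $\Psi=\Psi_1$ and $\bar N=N-L\rho$, and define

$$
\Theta=\int_0^\infty\lim_{L\to\infty}\frac1L\langle\Psi,e^{t\mathcal L}\Psi\rangle\,dt .
$$

We have $N_{10}-L\chi=-m\bar N-\Psi$. For $v=-bm$ this gives $W=-b\Psi$, and hence $D(0)=\chi\kappa+2b^2\Theta$. By (21) at $\mu=0$ and by (19), this quantity is of order $g^{-1/3}$ as $g\to0$. This proves (4).

To obtain (3), we return to $v=0$. Hopping conserves $N$ and the reactions are reversible, so

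$$
Y:=-\mathcal L\bar N=-\mathcal L^*\bar N=2aN_{11}-2cN_{00}=4g\bar N-\frac{2gm}\chi\,\Psi ,
$$

where the last step uses (5). Eliminating $\bar N$, we get

$$
N_{10}-L\chi=-\frac m{4g}\,Y-\zeta\Psi,\qquad\zeta=1+\frac{m^2}{2\chi}=\frac{a+c}{2g}.
$$

Now $(\mu-\mathcal L)^{-1}Y=\bar N-\mu(\mu-\mathcal L)^{-1}\bar N$, and the same holds for the adjoint. By (20), the last term does not contribute when $L\to\infty$ and then $\mu\to0$. Since $\langle Y,\bar N\rangle=4g\chi L$ and $\langle\Psi,\bar N\rangle=0$, we obtain

$$
G(0)=b^2\left[\frac{\chi m^2}{4g}+\zeta^2\Theta\right].
$$

Substitution in $\Delta=X^2[\chi\kappa+2G(0)]$ gives (3). In particular, for $a\neq c$ and $g\to0$ with $p$, $q$ and $c/a$ fixed,

$$
\Delta-\frac{(p-q)^2(\sqrt c-\sqrt a)^2}{2(\sqrt a+\sqrt c)^4}\,\ln^2\frac pq\ \asymp\ (ac)^{-1/6}.
$$

## 5. Entropy flux and pair approximation

The same estimates describe how the mean entropy flux relaxes. Let $a=c$, so that the flux is $\Phi(t)=bX\,\mathrm EN_{10}(t)$. Start now from a distribution proportional to $Pe^{\epsilon\Psi}$, which has a weak nearest-neighbour correlation. To first order in $\epsilon$,

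$$
\Phi(t)-L\chi bX=-\epsilon\,bX\,\langle\Psi,e^{t\mathcal L}\Psi\rangle .
$$

Divide this deviation by its initial value, let $L\to\infty$, and integrate over time. The result is the relaxation time $t_{\rm rel}=\Theta/\chi^2=16\Theta$.

In the pair approximation of [5], the linearised equation for the pair correlation $r$ is $dr/dt=-(p+q+2a)r$. It predicts $t_{\rm rel}=1/(p+q+2a)$. This is exact on the solvable line $p+q=2a$, where $\mathcal L\Psi=-4a\Psi$.

Away from that line, equations (2) and (3) give $\kappa/4+2b^2\Theta\asymp\kappa+|b|^{4/3}a^{-1/3}$. Hence

$$
t_{\rm rel}\asymp|p-q|^{-2/3}\,a^{-1/3}
$$

whenever $a\kappa^3/b^4$ is below a sufficiently small absolute constant. The true relaxation time diverges as $a\to0$, while the pair approximation keeps it bounded.

## 6. Discussion

The mean entropy production per site, $\chi bX$, depends on the reaction rates only through their ratio. Its fluctuations also depend on how fast the reactions are. For slow reactions, the ratio $\Delta/(\chi bX)$, which the uncertainty relation bounds below by $2$, diverges as $g^{-1}$ if $a\ne c$ and as $g^{-1/3}$ if $a=c$. For $a=c$ and $|X|\le1$, equation (2) gives

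$$
\frac{\Delta}{\chi bX}\asymp1+\Big(\frac{X^4\kappa}a\Big)^{1/3}.
$$

The ratio therefore departs from its near-equilibrium order of magnitude at a force $|X|\sim(a/\kappa)^{1/4}$, which can be arbitrarily small. This regime cannot be reached on the solvable line, where $a=c$ forces $a=\kappa/2$.

The comparison (21) uses little about the reactions: reversibility, the bound of $\mathcal E_r$ by single-site gradients, and the gap (20). The monotone coupling is needed only for the conservative reference system.

Two questions remain open. We have not shown that $g^{1/3}\Theta$ converges as $g\to0$. Moreover, although (21) has explicit constants at every density, the constants in the second line of (2) are not uniform as $c/a$ tends to $0$, $1$ or $\infty$.
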